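\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round,semicolon]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\SP}{\mathrm{sp}}
\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1}}

\title{The Originality Penalty: A Short Proof from One Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Why does a monopsonist AI firm cut back most on the creators who are hardest to replace?
\citet{dai2026} prove that it does, and call the effect the ``originality penalty.''
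We give a simpler proof of this theorem and of the under-investment result that accompanies it.
The Cauchy--Schwarz inequality bounds the precision of the firm's estimator by an affine function of creators' efforts.
Completing a square then solves the firm's problem and the social planner's problem at once, and every claim can be read off from the solution.
The proof is self-contained, inverts no matrix, and takes no derivative.
\end{abstract}

\section{Introduction}

Generative AI is trained on content that people produce at a cost.
It is natural to hope that property rights over this content would be enough to keep them producing it.
\citet{dai2026} show that the hope can fail.
In their model, a single AI firm buys noisy signals from creators whose errors share a common component, and it ends up with less precision than a social planner would choose.
More strikingly, the less a creator leans on the common component, the smaller the fraction of her efficient effort that the firm elicits.
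A fully original creator supplies one half of her efficient effort, whereas a member of a large crowd of identical imitators supplies about 79 percent.

This originality penalty is the main theorem of their static analysis.
Together with the under-investment result, it is proved by way of a matrix inversion, a gradient computation, a concavity argument, an auxiliary cost-minimization problem, and an asymptotic solution of two fixed-point equations.
How much of this does the result need?

We show that all five steps can be dropped.
They arise from computing the firm's precision exactly, as a rational function of all the efforts, and then optimizing that function.
But a candidate optimum can be verified with any upper bound that is tight at the candidate.
Cauchy--Schwarz supplies such a bound, and the bound is affine in effort.
It splits the market into separate one-variable quadratics, one for each creator.
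The same calculation thus gives the existence, uniqueness, and form of the optimum, including when some creators supply nothing.

We prove both static results in full.
We also make one clause precise: the statement that a nearly original creator supplies about half of her efficient effort becomes an explicit bound, uniform in the other creators' exposure to the common component.
The dynamic model and the intermediary mechanism of \citet{dai2026} are separate contributions, and we do not revisit them.

Section~\ref{sec:lit} compares the argument with earlier work.
Section~\ref{sec:model} sets out the model, the results, and the intuition.
Section~\ref{sec:conclusion} concludes, and the Appendix contains the complete proof.

\section{Background and Literature}\label{sec:lit}

The model and both results are due to \citet[Propositions 1 and 2]{dai2026}, whose Appendix A contains the only earlier proof we know.
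That proof starts from Aitken's formula for the best linear unbiased estimator and inverts the covariance matrix by the Sherman--Morrison--Woodbury identity.
It differentiates the resulting precision to obtain first-order conditions, and obtains uniqueness from the convexity of quadratic-over-linear functions.
For under-investment, it introduces the minimum cost of reaching a given precision and argues from the derivative of that function.
For the originality penalty, it substitutes the first-order conditions into one another to reach a cubic equation, compares the roots for the firm and the planner, and differentiates the ratio of efforts.
The limiting constant comes from separate asymptotic formulas for the two effort levels.

We keep their cubic equation, their comparison of its roots, and their expression for the effort ratio.
The difference is that the cubic is our starting point.
We write down the allocation it suggests and verify its optimality directly, so that one inequality replaces the matrix algebra, the gradient, and the concavity argument.
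The minimum-cost function gives way to a revealed-preference argument of a standard kind.
The asymptotic formulas give way to dividing one equation by another.

The inequality itself comes from classical statistics.
Its proof is the covariance argument behind the Cram\'er--Rao bound \citep[Chapter 2]{lehmann1998}.
That the information about one parameter, in the presence of nuisance parameters, is a minimum of functions linear in the design is a basic fact of optimal experimental design \citep{gaffke1987,pukelsheim1993}.
Certifying a design by a bound that is tight at the candidate is in the tradition of \citet{elfving1952} and \citet{kiefer1960}.
\citet{sagnol2019} and \citet{sagnol2023} develop related reformulations for Bayesian designs under a linear budget.
Our contribution is to apply this method to the present market, where quadratic costs reduce the verification to completing a square.
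We prove the special case we need and invoke none of these results.

Finally, the model belongs to a literature in which data sources choose their precision at a cost.
\citet{cai2015} design payments that induce efficient effort, and \citet{gast2020} bound the inefficiency that arises when the estimate is a public good.
The originality penalty concerns a different question, namely how a monopsonist's distortion is distributed across sources with correlated errors.

\section{Static Model and the Two Market Failures}\label{sec:model}

We first recall the market of \citet{dai2026}, largely in their notation, and then state the two results.

\subsection{Model Setup}

There are $N\ge2$ creators, one buyer, and an unknown constant $X\in\mathbb R$ that the buyer wants to estimate.

\paragraph{Content.}
Creator $i$ chooses an effort $h_i\ge0$ at cost $\frac c2h_i^2$, where $c>0$, and produces the signal
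\[
s_i=X+\xi_i,\qquad \xi_i=\varepsilon_i+\beta_i\eta .
\]
Here $\varepsilon_i\sim\mathcal N(0,1/h_i)$, and $\varepsilon_1,\dots,\varepsilon_N,\eta$ are independent.
A creator with $h_i=0$ produces no usable signal.
The loading $\beta_i$ is public, and a small loading means an original creator.
The common factor $\eta$ is normal with variance $\sigma_\eta^2$ around a mean drawn from $\mathcal N(0,\gamma)$, where $\sigma_\eta^2+\gamma>0$.
Hence
\[
\eta\sim\mathcal N(0,1/a),\qquad a:=(\sigma_\eta^2+\gamma)^{-1}>0 .
\]

\paragraph{Precision.}
The buyer's revenue is the precision of the best linear unbiased estimator of $X$:
\[
K(\bm h):=\sup\Big\{1\big/\Var\Big(\sum_i w_is_i\Big)\;:\;\sum_i w_i=1\Big\},
\]
where the sums run over creators with $h_i>0$, and $K(\bm 0):=0$.\footnote{\citet{dai2026} define $K$ at zero efforts by continuity. The two conventions agree, because the equality case of Lemma~\ref{lem:bound} shows that our $K$ is continuous on $\mathbb R^N_{\ge0}$.}

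\begin{definition}[Timing]
The buyer posts a price $p_i\ge0$ per unit of effort for each creator.
Creator $i$ then maximizes $p_ih_i-\frac c2h_i^2$, and so supplies $h_i=p_i/c$.
The buyer receives $K(\bm h)$ and pays $\sum_ip_ih_i$.
\end{definition}

\paragraph{Objectives.}
In effect, the buyer chooses $\bm h$ and pays $c\sum_ih_i^2$.
The market equilibrium $\bm h^*$ and the social optimum $\bm h^{\SP}$ therefore maximize, respectively,
\[
\Pi(\bm h):=K(\bm h)-c\sum_ih_i^2
\qquad\text{and}\qquad
W(\bm h):=K(\bm h)-\frac c2\sum_ih_i^2
\]
over $\mathbb R^N_{\ge0}$.
The hypothesis of the main theorem is phrased in terms of
\begin{equation}\label{eq:Lambda}
\Lambda(\bm h):=\frac{\sum_ih_i\beta_i}{a+\sum_ih_i\beta_i^2}.
\end{equation}

\subsection{Under-Investment and the Originality Penalty}

The first result concerns the market as a whole, and holds for arbitrary real loadings.

\begin{proposition}[Under-Investment]\label{prop:under}
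The equilibrium $\bm h^*$ and the social optimum $\bm h^{\SP}$ exist and are unique, and $K(\bm h^*)<K(\bm h^{\SP})$.
\end{proposition}

The second result describes who bears the shortfall.
Like \citet{dai2026}, we now take all loadings to be nonnegative.
Call creator $i$ \emph{non-redundant} if $\beta_i\Lambda(\bm h^{\SP})<1$.
Their theorem assumes that every creator is non-redundant, and they show by example that it can fail otherwise.
We need the condition only for the creators being compared.

\begin{proposition}[Originality Penalty]\label{prop:penalty}
Let $\beta_1,\dots,\beta_N\ge0$.
Among non-redundant creators, the ratio $R_i:=h_i^*/h_i^{\SP}$ is well defined, and $\beta_i<\beta_j$ implies $R_i<R_j$. Moreover:
\begin{itemize}
\item \textbf{Innovators.} Let $M:=\sqrt{N/(ca)}$. If $M\beta_i<1$, then creator $i$ is non-redundant and
\[
\frac12\le R_i\le\frac{1}{2(1-M\beta_i)^2}.
\]
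Thus $R_i=\frac12$ at $\beta_i=0$, and $R_i\to\frac12$ as $\beta_i\to0$, uniformly in the other loadings.
\item \textbf{Imitators.} Every non-redundant creator with $\beta_i>0$ has $R_i>\frac12$.
\item \textbf{Homogeneous markets.} If all loadings equal a fixed $\beta>0$, then every creator is non-redundant, and $R_i\to2^{-1/3}\approx0.79$ as $N\to\infty$.
\end{itemize}
\end{proposition}

Both proofs are in Appendix~\ref{app:proofs}.
They rest on the following inequality, valid for every real $\lambda$:
\begin{equation}\label{eq:bound}
K(\bm h)\le a\lambda^2+\sum_ih_i(1-\beta_i\lambda)^2 .
\end{equation}
One can think of $\lambda$ as a market-wide discount for unoriginality.
At discount $\lambda$, a unit of creator $i$'s effort is worth $(1-\beta_i\lambda)^2$, whatever the others do.
The planner buys from her until this value equals the marginal cost $ch_i$, and the firm until it equals the marginal outlay $2ch_i$.
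Each uses the discount that makes \eqref{eq:bound} tight at its own allocation.

The penalty now has a simple explanation.
If the two discounts were equal, the firm would buy exactly half as much as the planner from everyone.
But the firm buys on a smaller scale, so its data are less redundant and its discount is lower.
This relief goes to each creator in proportion to her loading, and a fully original creator gets none of it.

\section{Conclusion}\label{sec:conclusion}

The static market failures of \citet{dai2026} follow from a single affine bound on precision.
The bound reduces both the firm and the planner to a choice of one number, the discount for unoriginality.
The firm's discount is the smaller of the two, and the originality penalty is the effect of that gap on creators with different loadings.

\appendix
\section*{\centering Technical Appendix}

\section{Proofs for Section~\ref{sec:model}}\label{app:proofs}

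We prove the bound \eqref{eq:bound}, use it to solve both optimization problems, and then deduce the two propositions.
Note that, by \eqref{eq:Lambda},
\begin{equation}\label{eq:tight}
\lambda=\Lambda(\bm h)\quad\Longleftrightarrow\quad a\lambda=\sum_ih_i\beta_i(1-\beta_i\lambda).
\end{equation}

\subsection{Solving the Market}

\begin{lemma}[Affine Bound on Precision]\label{lem:bound}
Inequality \eqref{eq:bound} holds for all $\bm h\in\mathbb R^N_{\ge0}$ and $\lambda\in\mathbb R$, with equality when $\lambda=\Lambda(\bm h)$.
\end{lemma}

\begin{proof}
The case $\bm h=\bm 0$ is immediate.
Otherwise, discard the creators with $h_i=0$, put $r_i:=1-\beta_i\lambda$, and define
\[
Z:=a\lambda\,\eta+\sum_ih_ir_i\,\varepsilon_i .
\]
By independence, $V:=\Var Z=a\lambda^2+\sum_ih_ir_i^2$ is the right side of \eqref{eq:bound}, and
\[
\Cov(\xi_i,Z)=r_i+\beta_i\lambda=1\qquad\text{for every }i.
\]
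So every estimator $\hat X=\sum_iw_is_i$ with $\sum_iw_i=1$ has $\Cov(\hat X,Z)=1$.
Cauchy--Schwarz gives $1\le V\cdot\Var\hat X$, whence $V>0$ and $K(\bm h)\le V$.

If $\lambda=\Lambda(\bm h)$, then \eqref{eq:tight} says that $Z=\sum_ih_ir_i\xi_i$.
Taking the covariance with $Z$ gives $V=\sum_ih_ir_i$.
The weights $w_i=h_ir_i/V$ thus sum to one, and their estimator $X+Z/V$ has precision $V$.
\end{proof}

\begin{lemma}[Optimal Efforts]\label{lem:opt}
For each $k>0$, the equation
\begin{equation}\label{eq:cubic}
ka\lambda=f(\lambda),\qquad\text{where } f(\lambda):=\sum_i\beta_i(1-\beta_i\lambda)^3,
\end{equation}
has exactly one real root $\lambda$.
The vector $\bm g$ with $g_i:=(1-\beta_i\lambda)^2/k$ satisfies $\Lambda(\bm g)=\lambda$, and is the unique maximizer of $K(\bm h)-\frac k2\sum_ih_i^2$ over $\mathbb R^N_{\ge0}$.
\end{lemma}

\begin{proof}
Each term of $f$ is continuous and nonincreasing in $\lambda$, whatever the sign of $\beta_i$.
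So the rising line $ka\lambda$ crosses $f$ exactly once.
Dividing \eqref{eq:cubic} by $k$ gives \eqref{eq:tight} for $\bm g$, so $\Lambda(\bm g)=\lambda$.
By Lemma~\ref{lem:bound}, for every $\bm h\in\mathbb R^N_{\ge0}$,
\[
K(\bm h)-\frac k2\sum_ih_i^2
\;\le\;a\lambda^2+\sum_i\Big(kg_ih_i-\frac k2h_i^2\Big)
\;=\;a\lambda^2+\frac k2\sum_ig_i^2-\frac k2\sum_i(h_i-g_i)^2,
\]
with equality at $\bm h=\bm g$.
The right side is largest at $\bm h=\bm g$ and nowhere else.
\end{proof}

The firm has $k=2c$ and the planner has $k=c$.
Write $\lambda^*=\Lambda(\bm h^*)$ and $\lambda^{\SP}=\Lambda(\bm h^{\SP})$ for the corresponding roots, so that
\begin{equation}\label{eq:efforts}
h_i^*=\frac{(1-\beta_i\lambda^*)^2}{2c},\qquad
h_i^{\SP}=\frac{(1-\beta_i\lambda^{\SP})^2}{c}.
\end{equation}

\subsection{Under-Investment (Proof of Proposition~\ref{prop:under})}

\begin{proof}[Proof of Proposition~\ref{prop:under}]
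Lemma~\ref{lem:opt} gives existence and uniqueness.
The two maximizers differ.
Indeed, if both equaled $\bm h$, then $\lambda^*=\Lambda(\bm h)=\lambda^{\SP}$, and \eqref{eq:efforts} would give $\bm h=\bm h/2$, so $\bm h=\bm 0$.
But then $\lambda^{\SP}=0$ and $h_i=1/c$, a contradiction.

By uniqueness, moving from $\bm h^*$ to $\bm h^{\SP}$ strictly raises $W$ and strictly lowers $\Pi$.
It therefore strictly raises $K=2W-\Pi$.
\end{proof}

\subsection{Originality Penalty (Proof of Proposition~\ref{prop:penalty})}

\begin{proof}[Proof of Proposition~\ref{prop:penalty}]
If all loadings vanish, then \eqref{eq:efforts} gives $R_i=\frac12$ for all $i$, and we are done.
Otherwise $f(0)>0$, so both roots of \eqref{eq:cubic} are positive.
Since $f$ is nonincreasing, the steeper line crosses it first:
\[
0<\lambda^*<\lambda^{\SP}.
\]
A non-redundant creator has $1-\beta_i\lambda^{\SP}>0$, so $h_i^{\SP}>0$, and \eqref{eq:efforts} gives
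\begin{equation}\label{eq:ratio}
\sqrt{2R_i}=\frac{1-\beta_i\lambda^*}{1-\beta_i\lambda^{\SP}}
=1+(\lambda^{\SP}-\lambda^*)\,\frac{\beta_i}{1-\beta_i\lambda^{\SP}}.
\end{equation}
As $\beta_i$ ranges over $[0,1/\lambda^{\SP})$, the last fraction starts at zero and strictly increases.
This proves that $R_i$ is strictly increasing in $\beta_i$, with $R_i=\frac12$ at $\beta_i=0$ and $R_i>\frac12$ for $\beta_i>0$.

\paragraph{Innovators.}
Multiply the planner's equation \eqref{eq:cubic} by $\lambda^{\SP}$ and put $t_j:=\beta_j\lambda^{\SP}\ge0$.
This gives $ca(\lambda^{\SP})^2=\sum_jt_j(1-t_j)^3\le N$, so $\lambda^{\SP}\le M$.
If $M\beta_i<1$, then creator $i$ is non-redundant, and \eqref{eq:ratio} gives $1\le\sqrt{2R_i}\le1/(1-M\beta_i)$.

\paragraph{Homogeneous markets.}
Here \eqref{eq:cubic} reads $ka\lambda=N\beta(1-\beta\lambda)^3$.
Since $\lambda>0$, this forces $\beta\lambda<1$, so every creator is non-redundant and
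\[
0<(1-\beta\lambda)^3<\frac{ka}{N\beta^2}.
\]
Thus $\lambda^*$ and $\lambda^{\SP}$ both tend to $1/\beta$ as $N\to\infty$.
Dividing the firm's equation by the planner's, and using \eqref{eq:ratio},
\begin{equation}\label{eq:limit}
(2R_i)^{3/2}=\frac{2\lambda^*}{\lambda^{\SP}}\longrightarrow2 .
\end{equation}
Hence $R_i\to\frac12\cdot2^{2/3}=2^{-1/3}$.
\end{proof}

\begin{remark}[The Limit Is Approached from Below]
The identity in \eqref{eq:limit} is exact for every $N$.
Since $\lambda^*<\lambda^{\SP}$, every finite homogeneous market with $\beta>0$ has $\frac12<R_i<2^{-1/3}$.
\end{remark}

\end{document}
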